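# Semisimplicity of $KL_k$ for affine Lie superalgebras: short proofs by duality and spectral flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the main results of Adamović, Möseneder Frajria and Papi on the semisimplicity of $KL_k$. Their general criterion follows from pairing a module with its contragredient. Their theorems on $sl(2|1)$ and $sl(m|1)$ follow from one observation: every simple module is a spectral flow of the vacuum module, and the vacuum module is projective. The same tools prove two statements that they conjectured.

## 1. Results and earlier work

Let $\mathfrak g$ be a basic Lie superalgebra with Cartan subalgebra $\mathfrak h$. Put $\kappa=k+h^\vee$ and assume $\kappa\ne0$. Let $V=V_k(\mathfrak g)$ be the simple affine vertex superalgebra, and let $W_k=W_k(\mathfrak g,\theta)$ be the simple minimal $W$-algebra, with $(\theta|\theta)=2$.

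As in [AMP], $KL_k$ consists of the weak $V$-modules that are locally finite over $\mathfrak g$ and are sums of generalized $L_0$-eigenspaces, with eigenvalues bounded below. Its subcategory $KL_k^{fin}$ consists of the modules on which $\mathfrak h$ and $L_0$ act semisimply.

The following theorem collects the main results of [AMP].

**Theorem A.**

1. *If every highest weight module in $KL_k^{fin}$ is irreducible, then $KL_k^{fin}$ is semisimple.*
2. *Let $k\notin\mathbb Z_{\ge0}$. Then $KL_k^{fin}$ is semisimple in each of these cases:*
   - *(a) all ordinary $W_k$-modules are semisimple, for example if $W_k$ is rational;*
   - *(b) $k$ is collapsing, $W_k=V_{k'}(\mathfrak g')$, and $KL^{fin}_{k'}(\mathfrak g')$ is semisimple.*
3. *The whole category $KL_k$ is semisimple for $sl(2|1)$ at $k=-1+1/u$, $u\in\mathbb Z_{\ge1}$, and for $sl(m|1)$, $m\ge2$, at $k=-1$.*
4. *For $sl(m|1)$, $m\ge 2$, and $k\in\mathbb Z_{>0}$, the category $KL_k^{fin}$ is not semisimple.*

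In [AMP], part 1 is Theorem 4.3. Part 2 comprises Theorem 4.6, condition (S-3) and, by iteration along a collapsing chain, Theorem 4.9. Part 3 is Theorems 10.1 and 7.7, and part 4 is Corollary 8.3.

One case of part 3, namely $sl(2|1)$ at $k=-1$, is critical. There $V$ means the simple graded quotient, and $L_0$ may come from any conformal vector for which the currents are primary of weight one. The usual choice is the Sugawara vector of $\mathfrak g_{\bar0}$. Our proof covers this case too.

### Earlier proofs

**Part 1** is proved in [AMP] by the method of [AKMPP1, Theorem 5.5]. One shows case by case that $\mathrm{Ext}^1$ vanishes between simple modules, and then works with highest weight filtrations. Later work [AALY] quotes this result.

**Part 3** is the hardest. For $sl(2|1)$, the proof in [AMP] uses parts 1 and 2, the rationality of the $N=2$ minimal models, and the construction of a regular vertex algebra $D_{u-1,2}$ inside $V$. For $sl(m|1)$ it uses a conformal embedding, fusion rules, free fields and Ext groups from [Ge]. Creutzig and Yang [CY] treated finite-length modules with semisimple $\mathfrak h$-action at $k=-1$ by tensor categories.

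Recently Li and Wang [LW2] proved semisimplicity for ordinary and finite-length modules at boundary admissible levels. These include $sl(2|1)$ at $k=-1+1/u$, and many other algebras. Their proof rests on a complete reducibility theorem of Gorelik and Kac for category $\mathcal O$, the classification in [LW1], and the Gorelik–Kac analysis of self-extensions.

**Part 4** is proved in [AMP] with localized free fields and the description of the maximal ideal of $V^k(\mathfrak g)$ in [GS].

### What is new

Our proof of part 1 splits off a simple summand directly, with no Ext groups or filtrations. The use of contragredients goes back to [AKMPP1]. Part 2 then follows as in [AMP] from the standard theorems on Hamiltonian reduction, which we use nowhere else.

Our proofs of parts 3 and 4 are independent of parts 1 and 2. Beyond basic facts, they use only Kac's typicality criterion and the existence of spectral flow. They assume no rationality theorem, fusion rule or classification of $V$-modules.

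The method also gives the following result, which to my knowledge is new.

**Theorem B.** *Let $k$ be non-critical.*

1. *For every basic $\mathfrak g$, if $KL_k^{fin}$ is semisimple, then $KL_k=KL_k^{fin}$.*
2. *For $sl(2|1)$, the category $KL_k$ is semisimple if and only if $k=-1+1/u$ with $u\in\mathbb Z_{\ge1}$.*

The first statement is conjectured in [AMP, §1.2]. It upgrades Theorem A(1) and A(2) to all of $KL_k$, and so replaces the case-by-case proofs of $KL_k=KL_k^{fin}$ in [AMP]. The second, together with the critical case of A(3), is [AMP, Conjecture 10.4], whose list needs the trivial level $k=0$ added.

## 2. Conventions

Modules are $\mathbb Z_2$-graded, and we ignore parity shifts. Write $x(n)=x\otimes t^n$. Write $M(\Delta)$ for a generalized $L_0$-eigenspace, and $\langle X\rangle$ for the submodule generated by $X$.

Every module is the sum of its finitely generated submodules, so it suffices to prove semisimplicity for these. A finitely generated $M\in KL_k$ has, by PBW, the form
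$$M=U(t^{-1}\mathfrak g[t^{-1}])\,S, \tag{1}$$
where $S$ is finite-dimensional and stable under $\mathfrak g[t]$ and $L_0$. Hence $M_{\le c}=\bigoplus_{\operatorname{Re}\Delta\le c}M(\Delta)$ is finite-dimensional for every real $c$.

Fix a decomposition $\mathfrak g=\mathfrak n_-\oplus\mathfrak h\oplus\mathfrak n_+$ defined by a regular element of $\mathfrak h$. A *highest weight vector* is an eigenvector of $\mathfrak h$ and $L_0$ killed by $\mathfrak n_+$ and $t\mathfrak g[t]$. A nonzero $M(\Delta)$ with $\operatorname{Re}\Delta$ minimal contains one.

Highest weight modules in $KL_k$ are indecomposable and lie in $KL_k^{fin}$. Each simple object is a highest weight module $L(\lambda)$, with $\lambda\in\mathfrak h^*$. Its lowest $L_0$-eigenspace, or *top*, is the simple finite-dimensional $\mathfrak g$-module $F(\lambda)$. We denote its highest weight vector by $v_\lambda$ and the eigenvalue of $L_0$ on it by $\Delta(\lambda)$. For $\kappa\neq0$ we have $\Delta(\lambda)=(\lambda|\lambda+2\rho)/2\kappa$.

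## 3. The general criterion

For finitely generated $M\in KL_k$, the contragredient $M'=\bigoplus M(\Delta)^*$ again lies in $KL_k$. On it, $x(n)$ acts as the transpose of $x(-n)$, up to sign ([FHL, §5.2] and [HLZ, §2], with the usual super signs).

The Chevalley automorphism of $\mathfrak g$ induces an automorphism of $V$ and exchanges $\mathfrak n_+$ with $\mathfrak n_-$. So if all highest weight modules in $KL_k$ are irreducible, the same holds with $\mathfrak n_-$ in place of $\mathfrak n_+$.

**Proposition 1.** *Suppose that every highest weight module in $KL_k$ is irreducible. Then every $M\in KL_k$ on which $\mathfrak h$ acts semisimply is semisimple.*

*Proof.* We may assume that $M\neq 0$ is finitely generated, say by $M_{\le c}$. We use induction on $\dim M_{\le c}$.

Let $T=M(\Delta)\ne0$ with $\operatorname{Re}\Delta$ minimal, and let $\lambda$ be a maximal weight of $T$. Choose homogeneous $v\in T_\lambda$ and $\phi\in(T_\lambda)^*\subset M'$ with $\phi(v)=1$. Then $v$ is a highest weight vector for $\mathfrak n_+$, and $\phi$ is one for $\mathfrak n_-$. So $A=\langle v\rangle$ and $B=\langle\phi\rangle$ are simple.

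Since $\phi(v)\ne0$, simplicity gives $A\cap B^\perp=0$ and $A^\perp\cap B=0$. Taking annihilators in each finite-dimensional eigenspace, the second equality gives $A+B^\perp=M$. Therefore
$$M=A\oplus B^\perp .$$
The induction hypothesis applies to $B^\perp\cong M/A$. ∎

This proves **Theorem A(1)**.

**Proof of Theorem A(2).** Take $\theta$ to be the highest root. The minimal reduction functor $H$ on category $\mathcal O$ has these properties ([Ar, Main Theorem] and [KW, §6]):

- It is exact and sends Verma modules to Verma modules.
- $H(L(\lambda))$ is nonzero and irreducible if $k-\lambda(\theta^\vee)\notin\mathbb Z_{\ge0}$.

For $L(\lambda)\in KL_k$ we have $\lambda(\theta^\vee)\in\mathbb Z_{\ge0}$, so the last condition holds. In particular $H(V)=W_k$.

Let $M\in KL_k$ be a highest weight module. Then $H(M)$ is a highest weight $W_k$-module, hence indecomposable. The weight-one Lie superalgebra $\mathfrak g^\natural$ acts locally finitely on $H(M)$. Indeed, it acts diagonally on the BRST complex $M\otimes\mathcal F$, and it acts on the ghost algebra $\mathcal F$ by derivations preserving the finite-dimensional space of generators.

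Thus the top of $H(M)$ is finite-dimensional. As $W_k$ has finitely many strong generators, $H(M)$ is ordinary. In case (b) it lies in $KL^{fin}_{k'}(\mathfrak g')$. In either case it is semisimple, hence simple.

Since $H$ is exact and kills no simple subquotient of $M$, the module $M$ is simple. Now apply A(1). ∎

## 4. Spectral flow

Let $\mathfrak g$ be $sl(m|n)$ with $m\ne n$, or $osp(2|2n)$. These are the basic Lie superalgebras whose even part is not semisimple. The centre of $\mathfrak g_{\bar0}$ is spanned by an element $z$, and the eigenspaces of $\operatorname{ad}z$ give a grading
$$\mathfrak g=\mathfrak g^{-1}\oplus\mathfrak g^0\oplus\mathfrak g^1,\qquad \mathfrak g^0=\mathfrak g_{\bar0}.$$

Choose $\mathfrak n_+\supset\mathfrak g^1$. Let $\beta_1,\dots,\beta_r$ be the roots of $\mathfrak g^1$. Take root vectors $e_i,f_i$ for $\pm\beta_i$ with $(e_i|f_i)=1$. Put $h_i=[e_i,f_i]$, so that $\mu(h_i)=(\mu|\beta_i)$.

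Let $\zeta=(z|\cdot)\in\mathfrak h^*$. Then
$$(\zeta|\beta_i)=1,\qquad \beta_1+\dots+\beta_r=-h^\vee\zeta. \tag{2}$$
The second identity comes from evaluating the Killing form $2h^\vee(\cdot|\cdot)$ on $z$ and $h\in\mathfrak h$.

### Typicality

Let $F^0(\lambda)$ be a simple finite-dimensional $\mathfrak g^0$-module. Inducing it from $\mathfrak g^0\oplus\mathfrak g^1$ gives the Kac module $K(\lambda)=\Lambda(\mathfrak g^{-1})\otimes F^0(\lambda)$. Call $\lambda$ *typical* if $(\lambda+\rho|\beta_i)\ne0$ for all $i$. Kac's criterion [K, Proposition 2.9] says that $K(\lambda)$ is simple exactly when $\lambda$ is typical.

Every nonzero submodule of $K(\lambda)$ contains $\Lambda^r(\mathfrak g^{-1})\otimes F^0(\lambda)$. Hence
$$\lambda\text{ is typical}\iff f_1\cdots f_rv_\lambda\ne0\text{ in }F(\lambda)\iff z\text{ has }r+1\text{ eigenvalues on }F(\lambda). \tag{3}$$

### The flow

For $x\in\mathfrak g^j$ put
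$$\sigma(x(n))=x(n+j)+\delta_{n,0}\,k(z|x).$$
Let $M^\sigma$ be the space $M$ with $x(n)$ acting as $\sigma(x(n))$.

If $M$ is a weak $V$-module, so are $M^{\sigma}$ and $M^{\sigma^{-1}}$ ([Li1, §2], [Li2, §5]). The vertex operators on $M^\sigma$ are $Y(D(y)a,y)$, where
$$D(y)=y^{z(0)}\exp\sum_{n\ge1}\frac{z(n)}{-n}(-y)^{-n},$$
and $\sigma^{-1}$ corresponds to $-z$. In particular, $L_0$ acts on $M^{\sigma^{\pm1}}$ as
$$L_0\pm z(0)+\tfrac k2(z|z). \tag{4}$$

The functors $\sigma^{\pm1}$ preserve the finitely generated objects of $KL_k$. Indeed, $\mathfrak g$-local finiteness is equivalent to $\mathfrak g^0$-local finiteness, which is unchanged. Also, for $n\geq1$ and $x\in\mathfrak g^j$, the operator $x(-n)$ shifts the eigenvalues of (4) by $n\pm j\ge0$. So they are bounded below, by (1).

We call the modules $M^{\sigma^n}$, $n\in\mathbb Z$, the *flows* of $M$. Flows of $V$ were used to construct modules in $KL_k$ in [AKMPP2].

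Suppose that $0\ne w\in F(\lambda)$ has weight $\mu$ and is killed by $\mathfrak g^{-1}$ and $\mathfrak n_+\cap\mathfrak g^0$. By the definition of $\sigma$, it is a highest weight vector of $L(\lambda)^\sigma$, and
$$L(\lambda)^\sigma\cong L(\mu+k\zeta). \tag{5}$$
For example, $V^\sigma\cong L(k\zeta)$, with highest weight vector $\mathbf 1$.

Put $\Phi(n)=f_1(n)\cdots f_r(n)$ and $P_n=\Phi(1-n)\cdots\Phi(-1)\Phi(0)$.

**Lemma 2.** *Let $L(\lambda)\in KL_k$.*

- *(a) If $\lambda$ is typical, then $L(\lambda)^\sigma\cong L(\lambda+\kappa\zeta)$.*
- *(b) $P_nv_\lambda=0$ if and only if $\lambda+j\kappa\zeta$ is atypical for some $0\le j<n$.*

*Proof.* For (a), take $w=\Phi(0)v_\lambda$ in (5), and use (2) and (3).

For (b), iterate. If the first $j$ weights $\lambda,\lambda+\kappa\zeta,\dots$ are typical, then $P_jv_\lambda$ is a highest weight vector of $L(\lambda)^{\sigma^j}\cong L(\lambda+j\kappa\zeta)$. On this module $\Phi(0)$ acts as $\Phi(-j)$. By (3), $P_{j+1}v_\lambda$ vanishes exactly when $\lambda+j\kappa\zeta$ is atypical. ∎

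**Lemma 3.** *Let $P$ be a product of operators $f_i(n)$ with $n\le0$. If $Pv_{k\zeta}=0$ in $L(k\zeta)$, then $Pv_\lambda=0$ for every $L(\lambda)\in KL_k$.*

*Proof.* The operator $Q=\sigma(P)$ is a product of modes $f_i(n)$ with $n\le-1$. The hypothesis says that $Q\mathbf 1=0$ in $V$. So the field $Y(Q\mathbf 1,y)$ vanishes on $L(\lambda)^{\sigma^{-1}}$.

All the $f_i(n)$ anticommute, so this field is just the corresponding product of divided derivatives of the fields $\sum_n f_i(n)y^{-n-1}$. In $L(\lambda)^{\sigma^{-1}}$, the modes $f_i(n)$ with $n\ge0$ kill $v_\lambda$. Applying the field to $v_\lambda$ and setting $y=0$ gives $Qv_\lambda=0$ in that module. This means $Pv_\lambda=0$ in $L(\lambda)$. ∎

**Lemma 4.** *Suppose that every simple module $L(\lambda)\in KL_k$ is a flow of $V$, and that $\Delta(\lambda)>0$ unless $\lambda=0$. Then $KL_k$ is semisimple.*

*Proof.* Let $M\in KL_k$ be finitely generated. An $L_0$-eigenvalue of minimal real part is some $\Delta(\lambda)\geq0$. So $t\mathfrak g[t]$ kills $M(0)$.

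Let $A/B\cong F(\lambda)$ be a $\mathfrak g$-composition factor of $M(0)$. By PBW, $\langle A\rangle/\langle B\rangle$ is a highest weight module with top $A/B$. Thus $\Delta(\lambda)=0$, and so $\lambda=0$. Therefore $\mathfrak g$ acts on $M(0)$ by strictly triangular matrices. Since $\mathfrak g=[\mathfrak g,\mathfrak g]$, it acts by zero.

Each $w\in M(0)$ is thus killed by $\mathfrak g[t]$, and defines a homomorphism $V^k(\mathfrak g)\to M$ with $\mathbf 1\mapsto w$. This map is $a\mapsto a_{(-1)}w$, so it factors through $V$. Hence every surjection $M\to V$ splits. Applying flows, every surjection from a finitely generated module onto a simple module splits.

If the socle of $M$ were proper, it would lie in a maximal submodule. That submodule would have a simple complement outside the socle, which is absurd. ∎

## 5. Proof of Theorem A(3)

Let $\mathfrak g=sl(m|1)$ with the supertrace form and upper triangular $\mathfrak n_+$. Then
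$$e_i=E_{i,m+1},\quad f_i=E_{m+1,i},\quad h_i=E_{ii}+E_{m+1,m+1},\quad z=-\frac{h_1+\dots+h_m}{m-1},$$
and $\kappa=k+m-1$.

Write $\lambda=(\lambda_1,\dots,\lambda_m)$ with $\lambda_i=\lambda(h_i)$. Then $\zeta=(1,\dots,1)$ and $\rho=(m-1,\dots,1,0)$. The highest weights that occur are *dominant*: $\lambda_i-\lambda_{i+1}\in\mathbb Z_{\ge0}$. Such a weight is atypical exactly when $\lambda_i=i-m$ for some $i$.

For $s\in\mathbb Z$ put
$$\pi_s=(s,0,\dots,0)\quad(s\ge0),\qquad \pi_s=(-1,\dots,-1,s)\quad(s<0).$$
Let $\xi$ be the odd basis vector of $\mathbb C^{m|1}$; its weight is $\zeta$. For $s>0$,
$$F(\pi_s)=S^s(\mathbb C^{m|1})=S^s\mathbb C^m\oplus (S^{s-1}\mathbb C^m)\xi,\qquad F(\pi_{-s})=F(\pi_s)^*.$$
The $\mathfrak g^0$-summands killed by $\mathfrak g^{-1}$ are $(S^{s-1}\mathbb C^m)\xi$ and $(S^s\mathbb C^m)^*$, respectively. So for every $s\in\mathbb Z$, including $s=0$, the summand of $F(\pi_s)$ killed by $\mathfrak g^{-1}$ has highest weight $\pi_{s-1}+\zeta$. By (5),
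$$L(\pi_s)^\sigma\cong L\big(\pi_{s-1}+(k+1)\zeta\big). \tag{6}$$

We now check the hypotheses of Lemma 4 for each family.

### $sl(2|1)$ at $k=-1+1/u$

Here $\kappa=k+1=1/u$. A dominant weight is atypical when $\lambda_1=-1$ or $\lambda_2=0$. So the atypical dominant weights are exactly the $\pi_s$.

*The flows of $V$.* The weight $c\zeta$ is typical for $-1<c<0$. Starting from $V^\sigma\cong L(k\zeta)$, Lemma 2(a) gives
$$V^{\sigma^j}\cong L\big((j/u-1)\zeta\big),\qquad 1\le j\le u.$$
In particular $V^{\sigma^u}\cong V$, so these are all the flows of $V$. Moreover $\Delta(c\zeta)=-uc(c+1)$, which is positive for $-1<c<0$.

*There are no other simple modules.* The weight $k\zeta+(u-1)\kappa\zeta=0$ is atypical, so $P_uv_{k\zeta}=0$ by Lemma 2(b). (This relation corresponds to the charged singular vector used in [AMP, §10].) By Lemmas 3 and 2(b), every $L(\lambda)\in KL_k$ satisfies
$$\lambda+c\zeta\ \text{ is atypical for some } c\in\{0,\tfrac1u,\dots,\tfrac{u-1}u\}. \tag{7}$$

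By Lemma 2(a), some flow of $L(\lambda)$ is therefore $L(\pi_s)$ for some $s$. By (6), the next flow is $L(\pi_{s-1}+\zeta/u)$. Applying (7) to it, $\pi_{s-1}+c\zeta$ is atypical for some $0<c\le1$. Atypical dominant weights have integer coordinates, so $c=1$. But
$$\pi_{s-1}+\zeta=(s,1)\quad(s\ge1),\qquad \pi_{s-1}+\zeta=(0,s)\quad(s\le0),$$
and this is atypical only for $s=0$. Thus $L(\lambda)$ is a flow of $V$, and Lemma 4 applies. ∎

### $sl(m|1)$ at $k=-1$

*The flows of $V$.* Formula (6) now reads $L(\pi_s)^\sigma\cong L(\pi_{s-1})$. So the flows of $V$ are the modules $L(\pi_s)$, $s\in\mathbb Z$. Let $|\lambda|=\sum_i\lambda_i$. Evaluating (4) on the vector $w$ of weight $\pi_{s-1}+\zeta$ gives
$$\Delta(\pi_s)-\Delta(\pi_{s-1})=\frac{|\pi_{s-1}|+m/2}{m-1}.$$
This is positive for $s\ge1$ and negative for $s\le0$. Since $\Delta(\pi_0)=0$, we get $\Delta(\pi_s)>0$ for $s\ne0$.

*There are no other simple modules.* The top of $L(k\zeta)=L(\pi_{-1})$ is $(\mathbb C^{m|1})^*$, on which all products $f_if_j$ vanish. By Lemma 3, $f_if_jv_\lambda=0$ for every $L(\lambda)\in KL_k$.

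For $i<j$ we have $e_if_jv_\lambda=E_{ij}v_\lambda=0$. Therefore
$$0=e_je_if_if_jv_\lambda=e_jh_if_jv_\lambda=(\lambda_i+1)\lambda_j\,v_\lambda .$$
If $\lambda_m\ne0$, then $\lambda_i=-1$ for all $i<m$, and dominance gives $\lambda=\pi_s$ with $s<0$. If $\lambda_m=0$, then $\lambda_1\in\mathbb Z_{\ge0}$, so $\lambda_j=0$ for all $j>1$, and $\lambda=\pi_s$ with $s\ge0$. Lemma 4 applies. ∎

The second argument never uses $\kappa\ne0$, so it includes $m=2$.

## 6. Proof of Theorems A(4) and B(2)

Let $\mathfrak g$ be as in Section 4, with $\kappa\ne0$.

**Lemma 5.** *Suppose that $L(\lambda)\in KL_k$ and that $\lambda+n\kappa\zeta$ is typical for all $n\in\mathbb Z_{\ge0}$. Then $KL_k^{fin}$ is not semisimple.*

*Proof.* Let $J$ be the kernel of $V^k(\mathfrak g)\to V$. For $c\in\mathbb C$, let $M_c$ be the $V^k(\mathfrak g)$-module induced from $K(\lambda+c\zeta)$. By PBW, all the $M_c$ have the same underlying graded space, and all modes act by matrices polynomial in $c$.

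Let $JM_c$ be the graded submodule spanned by the vectors $a_{(n)}w$ with $a\in J$ and $w\in M_c$. The vanishing of its component in the top of $M_c$ is a system of polynomial equations in $c$.

These equations hold at $c=n\kappa$ for all $n\ge0$. Indeed, $L(\lambda+n\kappa\zeta)$ is a $V$-module by Lemma 2(a), and its top is the whole Kac module. Since $\kappa\ne0$, the equations hold for every $c$.

By (2), we can choose $c$ with $\lambda+c\zeta$ atypical. Then $M_c/JM_c$ is a highest weight module in $KL_k^{fin}$ whose top $K(\lambda+c\zeta)$ is reducible. This module is indecomposable and not simple. ∎

Apply the lemma to $sl(m|1)$ and $L(k\zeta)\cong V^\sigma$. The weight $(k+n\kappa)\zeta$ is atypical exactly when $(n+1)\kappa\in\{0,1,\dots,m-1\}$. Hence
$$KL_k^{fin}\text{ is semisimple}\ \Longrightarrow\ \kappa=p/u\ \text{ for integers }1\le p\le m-1,\ u\ge1 .$$

For $k>0$ we have $\kappa>m-1$, which proves **A(4)** and completes the proof of Theorem A. For $m=2$ the condition is $k=-1+1/u$. Together with A(3), this proves **B(2)**. ∎

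## 7. Proof of Theorem B(1)

Assume that $KL_k^{fin}$ is semisimple. Then all highest weight modules in $KL_k$ are irreducible. By Proposition 1, it suffices to show that $\mathfrak h$ acts semisimply on every $M\in KL_k$.

By Weyl's theorem, $\mathfrak h\cap[\mathfrak g_{\bar0},\mathfrak g_{\bar0}]$ acts semisimply. So we may assume that $\mathfrak g$ is as in Section 4, and we must show that the locally nilpotent part $N$ of $z(0)$ vanishes. The relation $[z(0),x(n)]=jx(n)$ for $x\in\mathfrak g^j$ shows that $N$ is a module endomorphism.

Call a simple module $L$ *deformable* if there is $E\in KL_k$ with $NE=\ker N|_E\cong L$.

**Step 1. If $N\ne0$ on $M$, then a deformable module exists.** This reduction also appears in [LW2, §3].

By Proposition 1, $\ker N$ and $\ker N^2/\ker N\neq 0$ are semisimple. Choose a simple submodule $E'/\ker N$ of the latter. Then $L=NE'$ is a simple submodule of $\ker N$. Write $\ker N=L\oplus C$ and take $E=E'/C$.

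**Step 2. If $L(\lambda)$ is deformable, then $\lambda$ is typical.** Results of this kind appear in [Ge] and [GS]. Here is a direct proof.

The top of $E$ has the same weights as $F(\lambda)$, and $N$ is nonzero on each of its generalized weight spaces. Since $(z|h_i)=1$, the nilpotent part of $h_i$ is $N/(z|z)$. So $h_i=e_if_i+f_ie_i$ is nonzero on each of these spaces. Consequently, for every weight $\mu$ of $F(\lambda)$ and every $i$, one of $\mu\pm\beta_i$ is also a weight.

Choose $h\in\mathfrak h$ on which all roots are real and the $\beta_i$ take distinct values. Plot the weights $\mu$ of $F(\lambda)$ as the points
$$\big((\mu-\lambda)(z),\,(\mu-\lambda)(h)\big)\in\mathbb R^2 .$$
For each $i$, the highest line of slope $\beta_i(h)$ meeting this finite set contains two of its points. So the upper boundary of the convex hull has at least $r$ non-vertical edges. Thus $z$ has at least $r+1$ eigenvalues on $F(\lambda)$, and $\lambda$ is typical by (3).

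**Step 3. No deformable module exists.** Spectral flow changes $z(0)$ by a scalar, so it preserves deformability. If $L(\lambda)$ were deformable, Step 2 and Lemma 2(a) would show inductively that $\lambda+n\kappa\zeta$ is typical for all $n\ge0$. By Lemma 5, this contradicts the semisimplicity of $KL_k^{fin}$. Hence $N=0$. ∎
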